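\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\title{Uniqueness of Static Neutron Stars in Minimal Dilatonic Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study asymptotically flat static spherically symmetric stars (SSSS) made of an ideal Fermi neutron gas, in minimal dilatonic gravity (MDG) with Fiziev's potential and in $R+aR^2$ gravity. We prove that for every dilaton mass and every central pressure there is exactly one SSSS whose central dilaton value $\Phi_c$ is at most $\sqrt5$ (at most $3$ in $R+aR^2$ gravity). This star has $1<\Phi<2$ everywhere. The stars therefore form a single continuous family, labelled by the central pressure, with no folds, gaps or additional branches. This had been inferred from a count of boundary conditions and from numerical examples. The proof is analytic and needs neither weak fields nor a heavy or light dilaton.
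\end{abstract}

\section{Introduction}

Cosmological observations call either for dark components of the Universe or for a change in the law of gravity. Among the most economical changes are the $f(R)$ theories and the closely related MDG \cite{OHanlon,Fiziev13}, whose gravi-dilaton Lagrangian is proportional to
\begin{equation}
\sqrt{|g|}\,\bigl(\Phi R-2\Lambda U(\Phi)\bigr).\label{action}
\end{equation}
Neutron stars test such models in strong fields, provided that the model says unambiguously what a star is.

In general relativity (GR) the structure equations form an initial value problem, and the central pressure $p_c$ determines the solution \cite{RS}. In MDG there is a second central value, $\Phi_c$, which must be adjusted to a condition far from the star. Fiziev \cite{Fiziev14,Fiziev14b} wrote this condition as $F_\Lambda(p_c,\Phi_c)=0$ and concluded that the SSSS form a one-parameter family. He computed part of this family for the Fermi gas, at a dilaton Compton length of about $9$ km. For a given $p_c$, however, the count of conditions leaves three possibilities:

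1) There is no root $\Phi_c$. This was claimed for relativistic stars in some $f(R)$ models \cite{KM} and later disputed \cite{BL}. In MDG with the nuclear equation of state MPA1, a bifurcation at a critical Compton length near $2.1$ km was reported in \cite{Fiziev15}.

2) There are several roots. This happens in other scalar-tensor theories, once gravity is strong enough \cite{DEF}.

3) There is exactly one root. Numerical constructions by shooting, such as \cite{YDKS,Sbisa}, work with one root, but they cannot exclude others.

Our purpose is to prove that the third possibility holds for the matter equation of state (MEOS) and the dilaton potential of \cite{Fiziev14}, in the asymptotically flat limit. The result covers all dilaton masses and all central pressures, and it also holds for the Starobinsky model \cite{Starobinsky}. Its main content is uniqueness, for which we know of no earlier proof in these theories. Existence comes out of the same argument.

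The central step is an indefinite quadratic form that controls the variation of the solution with $\Phi_c$. Its model is the monotonicity formula of Frank, Lenzmann and Silvestre \cite{FLS}, which was used in \cite{CGHMV} to show that solutions of a nonlocal nonrelativistic problem are determined by their central value. In our problem the response of the metric adds terms of no definite sign, and these are not small. We control them by phase-plane bounds in the spirit of Bondi \cite{Bondi}. The final shooting argument follows the pattern familiar from semilinear equations \cite{Kwong}.

\section{Equations and boundary conditions for SSSS in MDG}

We use units $c=8\pi G_N=1$ and put $\varphi=\ln\Phi$. Subscripts $\varphi$ and $h$ denote derivatives.

The potential of \cite{Fiziev14} is $\Lambda U=\Lambda\Phi^2+\frac3{16}\mu^2(\Phi-1/\Phi)^2$, where $\mu$ is the inverse Compton length of the dilaton. For a star of radius $r^*\sim10$ km one has $\Lambda r^{*2}\sim10^{-42}$. We drop the term $\Lambda\Phi^2$ at fixed $\mu$ and replace the cosmological horizon by a flat infinity, as in \cite{YDKS}. Write $W$ for the remaining potential and $b=\frac23(W_\varphi-2W)$. We treat two cases:
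\[
\begin{array}{c|c|c|c|c|c}
 & W & b & \Phi_{\max} & X & \sigma\\ \hline
\text{I} & \frac3{16}\mu^2(\Phi-1/\Phi)^2 & \frac12\mu^2(1-\Phi^{-2}) & \sqrt5 & \frac14(\Phi^2+1)^2 & 1\\[2pt]
\text{II} & \frac34\mu^2(\Phi-1)^2 & \mu^2(\Phi-1) & 3 & \Phi & -\frac12
\end{array}
\]
Case II is $f(R)=R+R^2/(6\mu^2)$. In both cases $b$ is increasing, and for $1\le\Phi\le\Phi_{\max}$
\begin{equation}\label{pot}
\begin{gathered}
\tfrac34\mu^2\varphi^2\le W\le\tfrac32b,\qquad b\ge\mu^2(\varphi-\varphi^2),\qquad b_\varphi\le\mu^2\Phi,\\
W_\varphi^2=3b_\varphi XW,\qquad X\ge1,\qquad b_{\varphi\varphi}=-2\sigma b_\varphi .
\end{gathered}
\end{equation}

The MEOS is that of the cold ideal Fermi gas \cite{OV}. Let $x$ be the Fermi momentum in units of the neutron mass, and let $E=\sqrt{1+x^2}$. With a suitable unit of length,
\begin{equation}
\epsilon=\int_0^x x^2E\,dx,\qquad 3p=\int_0^x\frac{x^4}{E}\,dx,\qquad h=\int_0^p\frac{dp}{\epsilon+p}=\ln E .
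\end{equation}
We set $x=0$ for $h\le0$, and we put $T=\epsilon-3p$ and $A=\frac12(\epsilon+3p)$. Then $\epsilon$, $p$, $T$ and $A$ are nonnegative, nondecreasing $C^1$ functions of $h$, and
\begin{equation}\label{eos}
p_h=\epsilon+p=\tfrac13x^3E,\qquad \epsilon_h=xE^3,\qquad T_h=xE,\qquad A_h=4A+T+\tfrac12T_h .
\end{equation}

We write the interval as $ds^2=N^2dt^2-\Phi\,d\ell^2-r^2d\Omega^2$, with a prime for $d/d\ell$. Define
\[
\varrho=r\sqrt\Phi,\quad \theta=\frac{\varrho'}{\varrho},\quad u=\bigl(\ln N\sqrt\Phi\bigr)',\quad v=-\varphi',\quad \gamma=\frac{N'}N=u+\frac v2,\quad J=Nr^2\sqrt\Phi ,
\]
so that $K:=J'/J=2\theta+u+v$. The metric $\Phi\,ds^2$ satisfies Einstein's equations with a fluid $\Phi^{-2}(\epsilon,p)$ and a scalar field with kinetic energy density $\frac34(\nabla\varphi)^2$ and potential $\Phi^{-2}W$; see \cite{YDKS}. Its radial length element is $\Phi\,d\ell$. The Euler equation, the $R_{tt}$ equation, the scalar equation and the radial null Einstein equation give
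\begin{subequations}\label{sys}
\begin{align}
h'&=-\gamma,\qquad \varphi'=-v,\\
u'&=-Ku+A-W,\\
v'&=-Kv+\tfrac13T-b,\label{sysv}\\
\theta'&=-\theta^2+\theta(u-v)-\tfrac12(\epsilon+p)-\tfrac34v^2.\label{systh}
\end{align}
\end{subequations}
The remaining Einstein equation is
\begin{equation}\label{con}
\theta^2+2\theta u-\tfrac34v^2-p+W=\Phi^2/\varrho^2 .
\end{equation}
It is preserved by \eqref{sys}, since both sides have logarithmic derivative $-2(\theta+v)$.

At a regular center
\begin{equation}\label{center}
h(0)=h_c>0,\qquad \varphi(0)=\alpha=\ln\Phi_c,\qquad u,\ v,\ \theta-1/\ell=O(\ell).
\end{equation}
Integrating the equations for $\ell^2u$, $\ell^2v$ and $\ell^2(\theta-1/\ell)$ turns this problem into a Volterra system. As in GR, a contraction argument gives a unique solution, which depends in a $C^1$ way on $(\alpha,h_c,\mu)$. The same holds for $v/\ell$, up to $\ell=0$.

By an \emph{SSSS} we mean a solution of \eqref{sys}--\eqref{center} on $0\le\ell<\infty$ with two properties:
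\begin{itemize}
\item the pressure is nonincreasing and vanishes beyond a finite $\ell^*$;
\item $\Phi\to1$, $r\to\infty$ and $N$ has a positive finite limit as $\ell\to\infty$.
\end{itemize}

\section{Results for the ideal Fermi neutron gas}

\begin{theorem}
In cases I and II, for every $\mu>0$ and every $p_c>0$, there is exactly one SSSS with central pressure $p_c$ and $\Phi_c\le\Phi_{\max}$. Its dilaton decreases strictly outward and satisfies $1<\Phi<2$. The function $\Phi_c(p_c,\mu)$ is continuous.
\end{theorem}

We first collect inequalities for the MEOS and for the solutions. We then study the variation with $\alpha$, and finally solve the shooting problem.

\subsection{Inequalities for the MEOS}

Put
\[
q=\frac1{1+x^2},\quad z=\frac2{4+3x^2},\quad \psi=\frac{4(1+x^2)}{4+3x^2}\in[1,\tfrac43),\quad B=\frac{A}{25\psi^3},\quad a=2\epsilon_h+3(\epsilon+p).
\]
Let $\tau=T/(2A)$ in matter, and $\tau=0$ in vacuum.

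\begin{lemma}\label{L1}
For $h>0$,
\begin{gather}
\tau\le q,\qquad A_h\ge(4+2\tau+2q)A,\label{e1}\\
a_h\ge4a,\qquad (\epsilon+p)^2\le\tfrac4{27}aA,\label{e2}\\
\psi_h=z\psi,\qquad q\psi^3\le1,\qquad B_h\ge z\bigl(2B+\tfrac12T\bigr).\label{e3}
\end{gather}
\end{lemma}

\begin{proof}
We have
\[
\frac{d}{dx}\,\frac{x^3E}{2x^2+3}=\frac{x^2(4x^4+14x^2+9)}{E(2x^2+3)^2}\ge\frac{x^2}E=\frac{dT}{dx}.
\]
Hence $T_h\ge(2+3/x^2)T$. It follows that $(2A-E^2T)_h=x^2T_h-2E^2T\ge0$, so $\tau\le q$. Next, $2A\le\frac32(\epsilon+p)=\frac12x^3E$ gives $T_h/(2A)\ge2q$. With \eqref{eos} this proves \eqref{e1}.

Both terms of $a=2xE^3+x^3E$ have logarithmic $h$-derivative at least $4$. Also $\epsilon+p=\frac23(2+\tau)A$ and $(\epsilon+p)/a=x^2/(6+9x^2)$. The second inequality in \eqref{e2} therefore reduces to $3\tau x^2\le4$, which follows from $\tau\le q$.

The identity $\psi_h=z\psi$ is direct. Since $z\le\frac12$, it gives $\psi^3\le e^{3h/2}\le1/q$. The last inequality in \eqref{e3} is equivalent to
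\[
(6+12x^2)\,2A+(4+3x^2)(T_h+2T)\ge50\psi^3T .
\]
Put $Y=x^2$. By the bounds just proved, the left side is at least $(31+30Y+12Y^2+12/Y)T$. The function $\psi^3$ is concave in $Y$, because its derivative $192(1+Y)^2/(4+3Y)^4$ decreases. Its tangent at $Y=1$ gives $50\psi^3\le59+16Y$. It remains to note that
\[
14Y+12Y^2+12/Y\ge26Y+12/Y-3>32>28.\qedhere
\]
\end{proof}

\subsection{Bounds on the star and its dilaton sphere}

Define
\begin{equation}
F=\Phi^{-2}\bigl(\tfrac34v^2+B-W\bigr).
\end{equation}

\begin{lemma}\label{L2}
Let $\Phi_c\le\Phi_{\max}$, and let $\varphi\ge0$ and $v\ge0$ on $[0,\ell_0]$. Then the following hold on $(0,\ell_0]$.

(a) $J(u-\frac32v)$ is positive and nondecreasing, so $u>0$ and $\gamma>0$. Moreover $v\le\frac23qu$, or equivalently $v\le z\gamma$. Hence $\Phi/\psi$ is nondecreasing in matter.

(b) $F'\le-\frac32(2\theta+u)v^2/\Phi^2$.

(c) If also $F\ge0$ on $[0,\ell_0]$, then
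\begin{equation}\label{bar}
u\le\theta,\qquad A\le(3.2\,\theta-u)u,
\end{equation}
and in vacuum
\begin{equation}\label{vac}
(u/\theta)'\le-u,\qquad \Bigl[\tfrac25\ln\Bigl(1+\frac{5v}{2\theta}\Bigr)-\varphi\Bigr]'\le0 .
\end{equation}
\end{lemma}

\begin{proof}
(a) By \eqref{pot}, $[J(u-\frac32v)]'=J(3p+\frac32b-W)$ is nonnegative, and it is positive near the center. So $h$ decreases and $q$ does not decrease. Fix $\ell$ and put $q_0=q(\ell)$. On $[0,\ell]$ we have $\tau\le q_0\le1$, and therefore
\[
\bigl[J(\tfrac23q_0u-v)\bigr]'=J\bigl[\tfrac23(q_0-\tau)A+b-\tfrac23q_0W\bigr]\ge0 .
\]
This gives $v\le\frac23qu$. In matter $(\ln\Phi/\psi)'=z\gamma-v\ge0$.

(b) From \eqref{sys} and $W_\varphi=\frac32b+2W$,
\[
\Phi^2F'=-\tfrac32(2\theta+u)v^2+v\bigl(2B+\tfrac12T\bigr)-\gamma B_h .
\]
Now use $v\le z\gamma$ and \eqref{e3}.

(c) While $\theta>0$, put $n=u/\theta$ and $\nu=A/(u\theta)$. By (a) and $F\ge0$,
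\[
\frac{3v^2}{4\theta^2}\le\frac{qn^2}3,\qquad 0\le\frac W{u\theta}\le\frac{qn}3+\frac\nu{25}.
\]
Using these bounds, \eqref{sys}, \eqref{e1} and $\frac12(\epsilon+p)=\frac13(2+\tau)A$, we obtain
\begin{align}
\frac{n'}{n\theta}&\le\nu-1-2n+\tfrac13(2+\tau)n\nu+\tfrac13qn^2,\label{nn}\\
\frac{\nu'}{\theta}&\le\nu\Bigl[3-(4+2\tau+2q)n-\tfrac{24}{25}\nu+\tfrac13(2+\tau)n\nu+\tfrac13q(n^2+n)\Bigr].
\end{align}
We claim that the solution stays in the region
\[
n<1,\qquad \nu<P(n):=3.2-n-0.9n^2 .
\]
It starts there, because at the center $n=0$ and $\nu=3A/(A-W)\le3.125$.

On the side $n=1$ we have $\nu\le1.3$. The right side of \eqref{nn} is then at most $2.6-3+\frac13<0$.

On the side $\nu=P(n)$, put $s=n+1.8n^2$. Then
\[
\frac{(\nu-P)'}\theta\le H(n)+\tau n\nu\Bigl[\frac{\nu+s}3-2\Bigr]+qn\Bigl[\nu\Bigl(\frac{n+1}3-2\Bigr)+\frac{sn}3\Bigr],
\]
where
\[
H=P\bigl(3-4n-\tfrac{24}{25}P+\tfrac23nP\bigr)+s\bigl(P-1-2n+\tfrac23nP\bigr).
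\]
Both square brackets are negative, since $\nu+s\le4.1$, $\nu\ge1.3$ and $s\le2.8$. Expanding $H$ and rounding its coefficients upward gives
\[
H\le-0.23-0.62n+4.7n^2-4.4n^3-2.9n^4 .
\]
This is negative, because $0.62n+4.4n^3\ge3.3n^2$ and $0.23+2.9n^4\ge1.6n^2$. So neither side can be reached. Also $\theta\ge u>0$ prevents $\theta$ from vanishing. This proves \eqref{bar}.

In vacuum, \eqref{nn} gives $n'\le-n\theta=-u$. There $m=v/\theta$ satisfies $m\le\frac23n\le\frac23$, and
\[
m'=-v\bigl(1+2n-\tfrac34m^2\bigr)-b/\theta\le-v\bigl(1+\tfrac52m\bigr).
\]
This is the second inequality in \eqref{vac}.
\end{proof}

We call a solution \emph{admissible} on an interval starting at $\ell=0$ if, on that interval,
\begin{equation}\label{adm}
\varphi\ge0,\qquad v/\ell\ge0,\qquad F\ge0,\qquad \Phi\le\sqrt{2.2}\,\psi .
\end{equation}
We call it \emph{strictly admissible} if the last three inequalities are strict. An admissible solution has $\Phi<2$, so Lemma \ref{L2} applies to it.

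An admissible solution cannot blow up at finite $\ell$, since $0\le v\le u\le\theta$ and $\theta'\le0$. Admissibility therefore passes to limits of the parameters $(\alpha,h_c,\mu)$. No solution with $\alpha=0$ is admissible, since \eqref{sysv} then makes $\varphi$ negative near the center.

\begin{lemma}\label{L3}
Let $1<\Phi_c\le\Phi_{\max}$, and let $\varphi>0$, $v\ge0$ and $\theta>0$ on $[0,\ell_0)$. Suppose that one of the following holds:
\begin{itemize}
\item $\ell_0<\infty$, the solution exists at $\ell_0$, and $\varphi(\ell_0)=0$;
\item $\ell_0=\infty$, $\varphi\to0$, and the matter has bounded support.
\end{itemize}
Then the solution is strictly admissible on $[0,\ell_0]$, or on $[0,\infty)$ respectively.
\end{lemma}

\begin{proof}
Differentiating \eqref{sysv} gives
\[
v''+Kv'+(K'-b_\varphi)v=-\tfrac13T_h\gamma\le0 .
\]
A nonnegative solution of such an inequality, if not identically zero, is positive in the interior. It also has nonzero derivative at a regular endpoint where it vanishes. These are the strong maximum principle and Hopf's lemma \cite[Ch.~1]{PW}. Thus $v>0$ on $(0,\ell_0)$. At a finite $\ell_0$, the value $v=0$ would imply $v'<0$, whereas \eqref{sysv} gives $v'=T/3\ge0$.

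Suppose $v'(0)=0$. Then $T/3-b$ vanishes at the center. Its derivative $b_\varphi v-T_h\gamma/3$ is negative for small $\ell>0$, because $v=o(\ell)$ and $\gamma'(0)>0$. This would make $Jv$ negative. Hence $v/\ell>0$ throughout.

By Lemma \ref{L2}(b), $F$ is strictly decreasing. It is positive at a finite $\ell_0$, and its limit is nonnegative if $\ell_0=\infty$. So $F>0$, and Lemma \ref{L2}(c) applies.

The bracket in \eqref{vac} is nonincreasing in vacuum and has a nonnegative limit at $\ell_0$. Since $v/\theta\le\frac23$, we get
\[
\Phi^2\le(8/3)^{4/5}<2.2\quad\text{in vacuum.}
\]
In matter, $\Phi/\psi$ is at most its value at the surface or at $\ell_0$, whichever comes first. So $\Phi<\sqrt{2.2}\,\psi$.
\end{proof}

\begin{lemma}\label{L4}
A solution is an SSSS with $\Phi_c\le\Phi_{\max}$ if and only if it is admissible on $[0,\infty)$. In that case it is strictly admissible, $\varphi>0$, and
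\begin{equation}\label{decay}
v\ge\mu\varphi\quad\text{in vacuum},\qquad v+\mu\varphi=o(e^{-\mu\ell})\quad\text{as }\ell\to\infty .
\end{equation}
\end{lemma}

\begin{proof}
Consider an SSSS with $\Phi_c\le\Phi_{\max}$. If $v<0$ somewhere, there is a point with $Jv<0$ and $(Jv)'<0$. At that point $b>T/3\ge0$. Since $T$ is nonincreasing, both inequalities persist. Then $\varphi$ is positive and increasing from there on, which contradicts $\varphi\to0$. Hence $v\ge0$ and $\varphi\ge0$, and so $\alpha>0$.

By \eqref{systh}, once $\theta\le0$ it stays so. This would contradict $\varrho\to\infty$, so $\theta>0$. At a first zero of $\varphi$, Lemma \ref{L3} would give $v>0$, and $\varphi$ would become negative. Thus $\varphi>0$, and Lemma \ref{L3} gives strict admissibility.

Conversely, let a solution be admissible on $[0,\infty)$. The pressure is nonincreasing because $\gamma>0$. We have $\int^\infty u\,d\ell<\infty$: this follows from \eqref{vac} if a surface exists, and from $\int\gamma\,d\ell\le h_c$ if it does not. Hence $N$ has a positive finite limit.

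By \eqref{systh}, $(\theta\varrho)'\le u\,\theta\varrho$, so $\varrho'=\theta\varrho$ is bounded. By \eqref{con}, \eqref{bar} and $F\ge0$,
\[
\varrho^{-2}\le3\theta^2+A/25\le4\theta^2 ,
\]
so $\varrho'\ge\frac12$. For large $\ell$, therefore, $\varrho$ and $1/\theta$ are comparable to $\ell$, and $J$ is comparable to $\ell^2$.

To show that the radius is finite we argue as in \cite{RR}. Below, $c$ and $C$ denote positive constants. Lemma \ref{L2}(a) gives $\gamma\ge c/\ell^2$ for large $\ell$. If $h$ stayed positive, then $h\ge c/\ell$, and so $A\ge x^3/6\ge c\,\ell^{-3/2}$. This contradicts $A\le3.2\,\theta^2\le C/\ell^2$.

In vacuum, $F\ge0$ and \eqref{pot} give $v\ge\mu\varphi$. So $\varphi$ decays exponentially, and the solution is an SSSS. Finally, \eqref{sysv} and \eqref{pot} give in vacuum
\[
\bigl[\ln(v+\mu\varphi)\bigr]'\le-\mu-\tfrac12K+\mu\varphi .
\]
Here $\int^\infty\varphi\,d\ell<\infty$, while $\int^\infty K\,d\ell=\infty$ because $K\ge2\theta$. This proves \eqref{decay}.
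\end{proof}

\subsection{Variation of the central dilaton value}

Fix $h_c$ and $\mu$. Taking derivatives at fixed $\ell$, put
\[
\chi=\partial_\alpha\varphi,\qquad y=\partial_\alpha h,\qquad \xi=\partial_\alpha u,\qquad \eta=-\partial_\alpha v,\qquad \zeta=\partial_\alpha(\theta+u).
\]
At the center $\chi=1$ and the other four vanish. With $k=\partial_\alpha K=2\zeta-\xi-\eta$, the system \eqref{sys} gives
\begin{equation}\label{lin}
\begin{aligned}
\chi'&=\eta,\qquad y'=\tfrac12\eta-\xi,\\
\xi'&=-K\xi-uk+A_hy-W_\varphi\chi,\\
\eta'&=-K\eta+vk-\tfrac13T_hy+b_\varphi\chi,\\
\zeta'&=-K\zeta+(\theta-u)\xi+\bigl(\theta+u+\tfrac32v\bigr)\eta+(\epsilon+p)y-W_\varphi\chi .
\end{aligned}
\end{equation}

\begin{lemma}\label{L5}
On an interval of admissibility, $\chi>0$ and $|\eta|<\sqrt{b_\varphi}\,\chi$.
\end{lemma}

\begin{proof}
Put
\begin{equation}
D=4\xi^2+3\eta^2+2\zeta^2,\qquad Q=D+ay^2-3b_\varphi\chi^2 .
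\end{equation}
At the center $Q<0$. It suffices to show that $Q$ stays negative, since then $\chi$ cannot vanish and $3\eta^2<3b_\varphi\chi^2$.

The function $Q$ is absolutely continuous, because $a$ is continuous and monotone in $\ell$, and is $C^1$ away from the surface. When we differentiate $Q$, the terms containing $\epsilon_h$ or $b_\varphi\chi\eta$ cancel, and
\begin{equation}\label{dQ}
\tfrac12Q'=-\mathcal N+(\epsilon+p)yL_1-W_\varphi\chi L_2-\tfrac12\gamma a_hy^2-3\sigma vb_\varphi\chi^2 .
\end{equation}
Here
\[
L_1=3\xi+\tfrac92\eta+2\zeta,\qquad L_2=4\xi+2\zeta,
\]
and
\begin{align*}
\mathcal N={}&\theta\,\bigl(8\xi^2+6\eta^2+4\zeta^2-2\xi\zeta-2\eta\zeta\bigr)+u\,\bigl(3\eta^2+2\zeta^2-4\xi\eta+10\xi\zeta-2\eta\zeta\bigr)\\
&+v\,\bigl(4\xi^2+6\eta^2+2\zeta^2+3\xi\eta-9\eta\zeta\bigr).
\end{align*}

\emph{The matter term.} Young's inequality, \eqref{e2} and \eqref{bar} give
\begin{equation}\label{Y1}
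(\epsilon+p)yL_1\le\tfrac43u\,ay^2+c_1L_1^2,\qquad c_1=\frac{3.2\,\theta-u}{36}.
\end{equation}

\emph{The potential term.} Admissibility implies $X\le X_0\psi^3$, with $X_0=2.56$ in case I and $X_0=1.5$ in case II. In case I this follows from $2.2\psi^{1/2}+\psi^{-3/2}\le3.2$. That inequality holds at $\psi=1$ and at $\psi=\frac43$, and its left side is convex in $\ln\psi$.

Using $F\ge0$, $v\le\frac23qu$ and $q\psi^3\le1$, we get $XW\le X_0(\frac12uv+\frac1{25}A)$. Since $W_\varphi^2=3b_\varphi XW$, Young's inequality and \eqref{bar} give
\begin{equation}\label{Y2}
|W_\varphi\chi L_2|\le\tfrac23u\cdot3b_\varphi\chi^2+c_2L_2^2,\qquad c_2=X_0\Bigl[\tfrac3{16}v+\tfrac3{200}(3.2\,\theta-u)\Bigr].
\end{equation}

Insert \eqref{Y1} and \eqref{Y2} into \eqref{dQ}. Use $\frac12\gamma a_h\ge(2u+v)a$ and $3b_\varphi\chi^2=D+ay^2-Q$. The terms in $y^2$ add up to $-(1+\sigma)v\,ay^2\le0$. Hence
\begin{equation}\label{Gron}
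\tfrac12Q'\le-\mathcal M-\bigl(\tfrac23u-\sigma v\bigr)Q,\qquad
\mathcal M=\mathcal N+\bigl(\sigma v-\tfrac23u\bigr)D-c_1L_1^2-c_2L_2^2 .
\end{equation}

\emph{Positivity of $\mathcal M$.} The form $\mathcal M$ is quadratic in $(\xi,\eta,\zeta)$ and linear in $(\theta,u,v)$. By Lemma \ref{L2},
\[
(\theta,u,v)=(\theta-u)\,(1,0,0)+\Bigl(\frac u3-\frac v2\Bigr)(3,3,0)+\frac v2\,(3,3,2)
\]
has nonnegative coefficients. So it is enough to check $\mathcal M$ at these three points. We replace $c_1$ and $c_2$ by the upper bounds listed below, which can only decrease $\mathcal M$. The table gives the entries of the resulting symmetric matrix and its leading minors $\Delta_2$ and $\Delta_3$, the latter two rounded to one decimal.
\[
\small
\begin{array}{l|cc|rrrrrr|rr}
(\theta,u,v)&c_1&c_2&M_{11}&M_{12}&M_{13}&M_{22}&M_{23}&M_{33}&\Delta_2&\Delta_3\\ \hline
(1,0,0)&0.09&0.125&5.19&-1.215&-2.54&4.1775&-1.81&3.14&20.2&8.3\\
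(3,3,0)&0.2&0.3&9.4&-8.7&8.4&16.95&-7.8&12&83.6&375.8\\
(3,3,2),\ \text{I}&0.2&1.25&10.2&-5.7&0.8&34.95&-16.8&16.2&324.0&2500.8\\
(3,3,2),\ \text{II}&0.2&0.75&6.2&-5.7&4.8&25.95&-16.8&12.2&128.4&138.0
\end{array}
\]
The first two rows serve for both potentials. All four matrices are positive definite, so $\mathcal M\ge0$. By \eqref{Gron} and Gronwall's inequality, $Q$ stays negative.
\end{proof}

\subsection{Proof of the Theorem}

Fix $h_c$ and $\mu$. Let $\mathcal U$ be the set of $\alpha>0$ for which the solution is admissible on some interval $[0,\ell_0]$ with $\varphi(\ell_0)=0$.

By Lemma \ref{L3}, such a solution is strictly admissible up to the first zero of $\varphi$, and it crosses zero transversally there. So $\mathcal U$ is open, and Lemma \ref{L5} gives
\begin{equation}\label{mono}
\frac{d\ell_0}{d\alpha}=\frac\chi v>0 .
\end{equation}

The set $\mathcal U$ contains all small $\alpha>0$. Indeed, for $\alpha=0$ the last three inequalities in \eqref{adm} are strict near the center, and $\varphi<0$ for small $\ell>0$. Also $\mathcal U\subset(0,\ln2)$.

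Suppose that a component of $\mathcal U$ had a left endpoint $\alpha_->0$. By \eqref{mono}, $\ell_0$ would have a finite limit there. The limiting solution would be admissible up to a zero of $\varphi$, so $\alpha_-\in\mathcal U$, which is impossible. Therefore
\[
\mathcal U=(0,\alpha_0)\quad\text{for some }\alpha_0>0 .
\]

\emph{Existence.} The same argument shows that $\ell_0\to\infty$ as $\alpha\uparrow\alpha_0$. Thus the solution with $\alpha=\alpha_0$ is admissible on $[0,\infty)$. By Lemma \ref{L4} it is an SSSS, with $v>0$ for $\ell>0$ and $1<\Phi<2$.

\emph{Uniqueness.} Let $\alpha_*$ be the central value of any SSSS with $\Phi_c\le\Phi_{\max}$. By Lemma \ref{L4}, $\alpha_*>0$ and $\alpha_*\notin\mathcal U$. So $\alpha_*\ge\alpha_0$. Suppose that $\alpha_*>\alpha_0$.

Choose $\ell_1$ beyond the surface of this star. Choose $I=[\alpha_*-\delta,\alpha_*]\subset(\alpha_0,\infty)$ so short that all solutions with $\alpha\in I$ are strictly admissible on $[0,\ell_1]$ and have $h(\ell_1)<0$. Let $\ell_2$ be the supremum of the lengths up to which all of them are admissible.

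Suppose that $\ell_2<\infty$. All these solutions are admissible at $\ell_2$. They have $\varphi>0$ there, since $I$ does not meet $\mathcal U$. They also have $\Phi<\sqrt{2.2}$ there, since $\Phi$ is nonincreasing. If $F(\ell_2)>0$ for all $\alpha\in I$, then also $v(\ell_2)>0$, and admissibility continues beyond $\ell_2$. Hence $F(\ell_2)=0$ for some $\alpha\in I$. This $\alpha$ is less than $\alpha_*$, because the star is strictly admissible.

At that point $\frac32v=\sqrt{3W}$. Lemma \ref{L5} and \eqref{pot} give
\[
\Phi^2\,\partial_\alpha F=-\sqrt{3W}\,\eta-W_\varphi\chi<\sqrt{3b_\varphi W}\,\bigl(1-\sqrt X\bigr)\chi\le0 .
\]
So $F(\ell_2)<0$ for slightly larger values of $\alpha$ in $I$. This contradiction shows that $\ell_2=\infty$.

By \eqref{decay}, $\varphi\le e^{-\mu(\ell-\ell_1)}\ln2$ for all $\ell\ge\ell_1$ and $\alpha\in I$. By Lemma \ref{L5} and \eqref{pot},
\[
\chi'\ge-\mu e^{\varphi/2}\chi\ge-\mu(1+\varphi)\chi .
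\]
Hence $\chi\ge c\,e^{-\mu\ell}$ for $\ell\ge\ell_1$, with $c>0$ independent of $\alpha\in I$. Then
\[
\varphi(\ell;\alpha_*)\ge\int_I\chi\,d\alpha\ge c\,\delta\,e^{-\mu\ell},
\]
which contradicts \eqref{decay}. Therefore $\alpha_*=\alpha_0$.

\emph{Continuity.} Let $(h_c,\mu)$ converge to a pair of positive values. Every limit point of $\alpha_0\in(0,\ln2)$ gives a solution that is admissible on $[0,\infty)$. By Lemma \ref{L4} and uniqueness, this limit point is the value of $\alpha_0$ for the limiting pair. \qed

\subsection{Consequences and open cases}

In the asymptotically flat limit, and for $\Phi_c\le\Phi_{\max}$, the relation $F_\Lambda(p_c,\Phi_c)=0$ of \cite{Fiziev14} is thus the graph of a continuous function on the whole half-line $p_c>0$. For the Fermi gas there is no critical Compton length, and no second branch appears at high density. Every trial value between $1$ and $\Phi_c(p_c,\mu)$ makes the dilaton cross its vacuum value, at a distance $\ell_0$ that increases with the trial value. The gravitational factor $G_N/\Phi$ stays between $G_N/2$ and $G_N$ in all of these stars.

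The theorem does not exclude stars with $\Phi_c>\Phi_{\max}$ for every choice of parameters. However, the proof of $v\ge0$ in Lemma \ref{L4} does not use this bound, and it gives $b(\Phi_c)\le T_c/3$ for any SSSS. The restriction is therefore automatic when $\mu^2\ge\frac56T_c$. For the dilaton masses above $10^{-3}$ eV that \cite{Fiziev14} regards as consistent with observation, this covers central densities up to $10^{30}\ \mathrm{g/cm^3}$.

We have not treated the boundary problem with a cosmological horizon at $\Lambda>0$, and we make no claim about stability. It would be interesting to extend Lemma \ref{L5} to stiff nuclear MEOS. For these the trace $\epsilon-3p$ can change sign and the dilaton need not be monotone. Such an extension would help to decide whether the critical length reported in \cite{Fiziev15} is a property of the equations.

\end{document}
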